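\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Multiplicities of Maass cusp forms and period functions for abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the abelian covers of a fixed cusped hyperbolic surface whose covering group is generated by loops around the cusps. In a bounded spectral range, we prove that every cuspidal eigenvalue other than $3/16$ has multiplicity $\mathrm O(\mathrm{degree}^\eps)$. This applies to the covers of $\Gamma_0(n)$ by roots of modular units and bounds their spaces of period functions. For Fermat curves of degree prime to $6$ we also show that almost all eigenspaces are irreducible under the isometry group. Both results rest on the monodromy of eigenvalues as functions of a character.
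\end{abstract}

\section{Introduction}\label{A}
In \cite{Mu} M\"uhlenbruch determined how the Hecke operators act on the space of period functions for $\Gamma_0(n)$. The dimension of this space is the multiplicity of a Laplace eigenvalue and, unlike the dimension of a space of period polynomials, it is unknown. One expects that multiplicities are small and are explained by symmetries. For congruence subgroups the trace formula saves only logarithmic factors over the trivial bound, see \cite{Sa}. The purpose of this paper is to prove the expected bound for abelian covers that are generated at the cusps, and to prove almost everywhere simplicity for the Fermat groups.

\smallskip
We begin with some notation. Put $e(x)=e^{2\pi ix}$ and $T^bz=z+b$. Let $\Gamma\subset\mathrm{PSL}_2(\R)$ be a cofinite Fuchsian group with $\kappa\ge1$ cusps. Choose scaling matrices $\sigma_j$, so that the stabilizer of the $j^{\rm th}$ cusp is generated by $\gamma_j=\sigma_jT\sigma_j^{-1}$. For a unitary character $\chi$ of $\Gamma$ let $S(\chi,\lambda)$ be the space of smooth functions $u$ on the upper half-plane $\HH$ such that
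\begin{enumerate}
\item $u(\gamma z)=\chi(\gamma)u(z)$ for $\gamma\in\Gamma$,
\item $\Delta u=\lambda u$, where $\Delta=-y^2(\partial_x^2+\partial_y^2)$,
\item $u$ decays rapidly at every cusp.
\end{enumerate}
This space is zero unless $\lambda>0$. For the trivial character of a group $\Gamma'$ we write $S(\Gamma',\lambda)$. If $\Gamma'$ has finite index in the modular group and $\mathrm{Re}\,s=\frac12$, then $S(\Gamma',s(1-s))$ is isomorphic to the space $\mathrm{FE}(\Gamma',s)$ of vector valued period functions \cite{LZ,DH,Mu}.

\begin{theorem}\label{main1}
Let $\Lambda,\eps>0$. There is a constant $c=c(\Gamma,\Lambda,\eps)$ such that the following holds for all $N\ge1$ and all $\lambda\le\Lambda$ with $\lambda\ne\frac3{16}$.
\begin{description}
\item[(a)] The characters with $\chi^N=1$ and $S(\chi,\lambda)\neq0$ give at most $cN^\eps$ different vectors $(\chi(\gamma_1),\ldots,\chi(\gamma_\kappa))$.
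\item[(b)] Let $\Gamma'$ be a normal subgroup with $\Gamma/\Gamma'$ abelian of exponent $N$. Let $\iota$ be the index in $\Gamma$ of the group generated by $\Gamma'$ and the parabolic elements. Then
\[\dim S(\Gamma',\lambda)\le c\,\iota\,N^\eps .\]
\end{description}
\end{theorem}

If $\Gamma$ has genus zero, then $\iota$ is bounded, so all abelian covers have multiplicities $\mathrm O(N^\eps)$. For $\Gamma=\Gamma_0(n)$, of any genus, let $\Gamma'$ be the subgroup fixing the $N^{\rm th}$ roots of all modular units for $\Gamma$. It has index $N^{\kappa-1}$, and $\iota$ is at most the order of the torsion subgroup of $\Z^\kappa$ modulo the divisors of units. Thus $\dim\mathrm{FE}(\Gamma',s)=\mathrm O(N^\eps)$ for bounded $s$ on the critical line.

\smallskip
The \emph{Fermat group} $\Phi(N)$ is the common kernel of the $N^2$ characters of $\Gamma(2)$ with $\chi^N=1$. It uniformizes the curve $x^N+y^N=z^N$ with $3N$ points removed. The group $\mathrm{PGL}_2(\Z)$ acts on this surface by isometries. It permutes the three values $\chi(\gamma_j)$ and inverts them simultaneously. We call characters in one orbit \emph{equivalent}; they have the same spectrum. We call $\chi$ \emph{regular} if the values $\chi(\gamma_j)$ are distinct and different from $1$. At most $6N$ of the $N^2$ characters are not regular.

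\begin{theorem}\label{main2}
Let $\Lambda>\frac14$ and $\eps>0$, and let $N$ be prime to $6$. Consider characters of $\Gamma(2)$ with $\chi^N=1$ and cuspidal eigenvalues $\lambda\le\Lambda$, $\lambda\ne\frac3{16}$.
\begin{description}
\item[(a)] Only $\mathrm O(N^\eps)$ regular characters have a multiple eigenvalue.
\item[(b)] Only $\mathrm O(N^\eps)$ pairs of inequivalent regular characters have an eigenvalue in common.
\item[(c)] For large $N$ the spaces $S(\Phi(N),\lambda)$ with $\frac14\le\lambda\le\Lambda$ have total dimension $\gg N^2$. Those that are reducible under $\mathrm{PGL}_2(\Z)$ have total dimension $\mathrm O(N^{1+\eps})$.
\end{description}
The implied constants depend only on $\Lambda$ and $\eps$.
\end{theorem}

The closest earlier work is that of Phillips and Sarnak on the Fermat groups \cite{PS}. The idea of treating a multiplicity as a number of rational points on an analytic level set, to which the method of Bombieri and Pila \cite{BP} applies, goes back to them. We use the generalization of that method by Pila and Wilkie \cite{PW,Pi}. It gives $N^\eps$ only away from the semialgebraic curves in the set being counted, and our main task is to determine these curves. For sublinear bounds on general closed surfaces and for power savings on random covers we refer to \cite{LM} and \cite{KT}.

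Boundary conditions at a cusp and analytic continuation in the character are familiar from the work of Colin de Verdi\`ere \cite{CV} and Bruggeman \cite{Br}. The singularity that occurs when a cusp opens is studied in \cite{BFM}. We use it as follows. A circuit around a complex character at which a cusp opens makes the boundary condition dissipative in the corresponding Fourier modes. If the eigenvalue is still real after the circuit, the coefficients of these modes must vanish. An algebraic curve meets so many such characters that too many coefficients vanish.

In \S\ref{B} we collect facts on Fourier coefficients and integer points. In \S\ref{C} we describe cusp forms by boundary conditions, and \S\ref{D} contains the monodromy argument. The theorems are proved in \S\ref{E}.

\smallskip
\textit{Remark.} The multiplicity problem remains open for the groups $\Gamma_0(n)$ as $n\to\infty$, and for a fixed group as $\lambda\to\infty$. Our method also does not remove the factor $\iota$ or the exception $\frac3{16}$.

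\section{On Fourier coefficients and integer points}\label{B}
We may assume that $\Gamma$ is torsion free. Indeed, restriction to a torsion free subgroup of index $k$ embeds $S(\chi,\lambda)$ in the corresponding space for the subgroup, and the restricted character determines each $\chi(\gamma_j)^{k!}$ through its values on parabolic elements.

Then $\Gamma$ is free. Let $h:\Gamma\to\Z^r$ be its abelianization. For $\theta\in\C^r$ put
\[\chi_\theta(\gamma)=e(\theta\cdot h(\gamma)),\qquad \alpha_j=\theta\cdot h(\gamma_j).\]
We call the $\alpha_j$ the \emph{exponents}. Throughout we write $\lambda=\frac14-\nu^2$. For real $\theta$, each $u\in S(\chi_\theta,\lambda)$ has the expansions
\begin{equation}\label{fourier}
u(\sigma_jz)=\sum_{n+\alpha_j\ne0}a_{j,n}\sqrt y\,K_\nu(2\pi|n+\alpha_j|y)\,e((n+\alpha_j)x).
\end{equation}

\subsection{Algebraic arcs}
\begin{defn}
An \emph{algebraic arc} consists of a smooth irreducible complex affine curve $C$, a regular map $\theta:C\to\C^r$, and an embedded real-analytic arc $I\subset C$ on which $\theta$ is real. An exponent \emph{moves} if it is a non-constant function on $C$.
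\end{defn}

\textit{Remark.} Every non-constant semialgebraic path is piecewise real-analytic and algebraic. Normalizing the complex Zariski closure of a piece gives an algebraic arc. By the curve selection lemma, if $\theta_0$ belongs to a connected semialgebraic set $Z\ne\{\theta_0\}$, there is a non-constant algebraic arc with $\theta(I)\subset Z$ and $\theta(t_0)=\theta_0$ for some $t_0\in C$.

\smallskip
We call a set of integers \emph{dense} if it contains infinitely many elements of every residue class, to every modulus.

\begin{lem}\label{hilbert}
Let $\beta,\beta_1,\ldots,\beta_k$ be non-constant regular functions on $C$. Suppose that for a dense set of integers $n$ there is a point $b\in C$ with $\beta(b)=n$ and $\beta_i(b)\in\Z$ for some $i$. Then for every integer $n$ there are an index $i$ and a polynomial $P_i\in\Q[x]$ with
\[\beta_i=P_i(\beta)\quad\mbox{and}\quad P_i(n)\in\Z.\]
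\end{lem}

\begin{proof}
Let $F_i(x,y)$ be an irreducible polynomial with $F_i(\beta,\beta_i)=0$. Discard the indices for which it has only finitely many integer zeros. For the others we may take $F_i\in\Z[x,y]$. If $\deg_yF_i=1$, then $\beta_i$ is a rational function of $\beta$ over $\Q$ that is integral at infinitely many integers. Hence it is a polynomial $P_i$.

Suppose that no $P_i(n_0)$ is an integer. The same then holds for all $n\equiv n_0\bmod Q$, where $Q$ is a common denominator of the coefficients. By Hilbert's irreducibility theorem there is an $n_1\equiv n_0\bmod Q$ such that $F_i(n_1,y)$ is irreducible of degree at least $2$ whenever $\deg_yF_i\ge2$. By the Frobenius density theorem each of these polynomials has no root modulo some prime $p_i$. The class of $n_1$ modulo $Q\prod p_i$ contradicts the hypothesis.
\end{proof}

\subsection{Non-vanishing of Fourier coefficients}
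\begin{lem}\label{support}
Let $u\in S(\chi,\lambda)$ be nonzero, let $j$ be a cusp and let $Q\ge1$. Put $g_b=\sigma_jT^b\sigma_j^{-1}$. Suppose that for $b=\frac1Q,\ldots,\frac{Q-1}Q$ the group $\Gamma_b=\Gamma\cap g_b^{-1}\Gamma g_b$ has finite index in $\Gamma$ and its character
\[\psi_b(\gamma)=\chi(g_b\gamma g_b^{-1})\overline{\chi(\gamma)}\]
is nontrivial. Then each class modulo $Q$ contains infinitely many $n$ with $a_{j,n}\ne0$. In particular, taking $Q=1$, infinitely many $a_{j,n}$ are always nonzero.
\end{lem}

\begin{proof}
We may take $\sigma_j=1$. The function $F_b(z)=u(z+b)\overline{u(z)}$ is bounded and uniformly continuous, and it transforms under $\Gamma_b$ by $\psi_b$. As $y\downarrow0$, the integral $\int_0^1F_b(x+iy)\,dx$ tends to the mean value $M>0$ of $|u|^2$ if $b=0$, and to $0$ for the other $b$.

This is the usual equidistribution of horocycle segments, cf.\ \cite{EM}. Thickening the segment by a small neighborhood of $1$ in the lower triangular group approximates the integral, uniformly for $y\le1$, by a matrix coefficient of $L^2(\Gamma_b\backslash\mathrm{PSL}_2(\R),\psi_b)$. Orthogonally to the invariant vectors such coefficients tend to zero \cite{HM}, and there are no invariant vectors if $\psi_b\ne1$.

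Let $u_n(y)$ be the coefficient of $e((n+\alpha_j)x)$ in (\ref{fourier}). By Parseval's identity the integral equals $\sum_n|u_n(y)|^2e((n+\alpha_j)b)$. Hence the sum of $|u_n(y)|^2$ over any class modulo $Q$ tends to $M/Q$. Each single term tends to $0$, because $|\mathrm{Re}\,\nu|<\frac12$.
\end{proof}

For $\Gamma(2)$ we number the cusps $\infty,0,1$ by $1,2,3$. Then $\theta=(\alpha_1,\alpha_2)$ and $\alpha_1+\alpha_2+\alpha_3=0$.

\begin{lem}\label{support2}
Let $\Gamma=\Gamma(2)$, and consider a non-constant algebraic arc such that $\chi_{\theta(t_0)}$ is regular for some $t_0\in C$. For all but countably many $t\in I$, the three sets $\{n;\,a_{j,n}\ne0\}$ of every nonzero cusp form with character $\chi_{\theta(t)}$ are dense.
\end{lem}

\begin{proof}
By symmetry it suffices to treat the cusp $\infty$. Fix $b\in\Q\smallsetminus\Z$. Then $g_b=T^{k/l}$, where $k/l=2b$ is in lowest terms, and $\Gamma_b$ has finite index. By Lemma~\ref{support} it is enough to show that $\psi_b=1$ for only countably many $t$. Suppose otherwise.

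If $l=1$, then $k$ is odd and $g_b$ interchanges the cusps $0$ and $1$. Thus $\alpha_3-\alpha_2$ is an integer at uncountably many points. It is then constant, contrary to regularity at $t_0$.

Let $l\ge2$. For a primitive vector $v=(a,c)$ the stabilizer of $a/c$ in $\Gamma(2)$ is generated by
\[\gamma_v=1+2\begin{pmatrix}-ac&a^2\\-c^2&ac\end{pmatrix}.\]
This element is conjugate to $\gamma_{j(v)}$, where $j(v)$ is the cusp of $a/c$. For $v=(a,1)$ and $v'=(al+k,l)$ one has $g_b\gamma_v^{l^2}g_b^{-1}=\gamma_{v'}$. So $\alpha_{j(v')}-l^2\alpha_{j(v)}$ is constant on $C$. Let $\delta_j$ be the difference of the values of $\alpha_j$ at any two points. Taking $a=0,1$ gives
\[l^2\max(|\delta_2|,|\delta_3|)\le\max_j|\delta_j|\le|\delta_2|+|\delta_3|.\]
Hence $\delta_2=\delta_3=0$ and $\theta$ is constant, a contradiction.
\end{proof}

\section{Cusp forms and boundary conditions}\label{C}
Fix a large $Y$, and let $X_Y$ be the compact surface obtained from $\Gamma\backslash\HH$ by cutting off each cusp at height $Y$. For $(\theta,\nu)\in\C^r\times\C$ let $\NN(\theta,\nu)$ be the space of $\chi_\theta$-equivariant solutions of $\Delta u=\lambda u$ over $X_Y$ of Sobolev class $H^2$. A \emph{mode} is a pair $m=(j,n)$ with $n\in\Z$. Put
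\[u_m(y)=\int_0^1u(\sigma_j(x+iy))\,e(-(n+\alpha_j)x)\,dx,\qquad c_m(u)=\big(u_m(Y),u_m'(Y)\big).\]
The function $W(y)=\sqrt y\,K_\nu(2\pi e^\ell y)$ extends from real $\ell$ to an entire function of $(\ell,\nu)$. It is a nonzero solution of a second order differential equation, so
\[w(\ell,\nu):=\big(W(Y),W'(Y)\big)\ne0.\]
We use the standard properties of Bessel functions in \cite[\S\S9.6, 9.7]{AS}. In particular,
\begin{equation}\label{asym}
K_\nu(z)=\sqrt{\pi/2z}\;e^{-z}\big(1+\mathrm O(1/z)\big),\qquad K_\nu'(z)/K_\nu(z)=-1+\mathrm O(1/z)
\end{equation}
for large $z$ with $|\arg z|\le\pi/4$, uniformly for bounded $\nu$.

\begin{lem}\label{physical}
Let $\theta$ be real and $\nu\in\C$. Restriction identifies $S(\chi_\theta,\lambda)$ with the space of $u\in\NN(\theta,\nu)$ such that
\[c_m(u)\in\C\,w(\log|n+\alpha_j|,\nu)\ \mbox{ if }n+\alpha_j\ne0,\qquad c_m(u)=0\ \mbox{ otherwise}.\]
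\end{lem}

\begin{proof}
The conditions are necessary by (\ref{fourier}). Conversely, they define coefficients $a_{j,n}$. By (\ref{asym}) the series (\ref{fourier}) is then an exponentially decreasing $H^2$ solution on $y\ge Y$ with the same Cauchy data as $u$. Together these functions form a weak solution on $\HH$, which is smooth by elliptic regularity.
\end{proof}

The next lemma reduces these conditions to a finite matrix. For large $n_0$, let $\NN_{n_0}(\theta,\nu)$ consist of the $u\in\NN(\theta,\nu)$ with
\[c_m(u)\in\C\,w\big(\log(\mathrm{sign}(n)(n+\alpha_j)),\nu\big)\qquad\mbox{for }|n|>n_0,\]
where the logarithm is the principal one.

\begin{lem}\label{finite}
Let $p_0\in\C^r\times\C$ and let $n_0$ be sufficiently large. For $p$ near $p_0$ there are a matrix $M(p)$ of fixed size and injective linear maps $R(p)$ with
\[\NN_{n_0}(p)=R(p)\ker M(p),\]
such that $M(p)$ and all the matrices $c_m\circ R(p)$ are holomorphic in $p$.
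\end{lem}

\begin{proof}
Choose a smooth map $P:\HH\to\R^r$ with $P(\gamma z)=P(z)+h(\gamma)$ and with $P(\sigma_jz)=h(\gamma_j)x$ for $y\ge Y-1$. Write $u=e(\theta\cdot P)v$. Then $v$ is a function on $X_Y$, and the $u_m$ are its ordinary Fourier coefficients $v_m$. The operator $\Delta_\theta=e(-\theta\cdot P)\,\Delta\,e(\theta\cdot P)$ is polynomial in $\theta$ and differs from $\Delta$ by terms of order at most one.

By (\ref{asym}) the boundary conditions read $v_m'(Y)+\beta_m(p)v_m(Y)=0$, where $\beta_m$ is holomorphic and $\beta_m=2\pi|n|+\mathrm O(1)$ uniformly near $p_0$. Hence $\NN_{n_0}(p)$ is the kernel of the holomorphic family
\[A(p)v=\Big((\Delta_\theta-\lambda)v,\ \big(v_m'(Y)+\beta_m(p)v_m(Y)\big)_{|n|>n_0}\Big).\]
It maps $H^2(X_Y)$ to the sum of $L^2(X_Y)$ and the part $|n|>n_0$ of $H^{1/2}(\partial X_Y)$. Up to compact operators and finitely many modes, this is $\Delta$ with the boundary operator $\partial_y+|\partial_x|$. That operator multiplies the model solution $e^{2\pi|n|(y-Y)}e(nx)$ by $4\pi|n|$. The problem is therefore elliptic and $A(p)$ is Fredholm \cite[\S20.1]{Ho}.

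Let $K=\ker A(p_0)$, and let $\Pi$ be the orthogonal projection onto the range of $A(p_0)$. Near $p_0$ the operator $\Pi A(p)|_{K^\perp}$ is invertible. For $x\in K$ put
\[R(p)x=x-\big(\Pi A(p)|_{K^\perp}\big)^{-1}\Pi A(p)x,\qquad M(p)=(1-\Pi)A(p)R(p).\qedhere\]
\end{proof}

For $w=(w_1,w_2)\in\C^2$ put $\mathrm{fl}(w)=\mathrm{Im}(\overline{w_1}w_2)$.

\begin{lem}\label{flux}
Let $\theta$, $\lambda$ and $\ell$ be real. Then $\sum_m\mathrm{fl}(c_m(u))=0$ for all $u\in\NN(\theta,\nu)$. Moreover,
\[\mathrm{fl}\big(w(\ell,\nu)\big)=0,\qquad \mathrm{fl}\big(w(\ell+2\pi i,\nu)\big)=-2\pi\cos(\pi\nu)\cos(2\pi\nu).\]
\end{lem}

\begin{proof}
The first statement is Green's formula on $X_Y$. The functions
\[f=\sqrt y\,K_\nu(2\pi e^\ell y),\qquad g=\sqrt y\,(I_\nu+I_{-\nu})(2\pi e^\ell y)\]
are real, since $\nu^2$ is real, and $fg'-f'g=2$. We have $K_\nu=\frac\pi{2\sin\pi\nu}(I_{-\nu}-I_\nu)$ and $I_\nu(e^{2\pi i}z)=e^{2\pi i\nu}I_\nu(z)$. So replacing $\ell$ by $\ell+2\pi i$ changes $f$ into $\cos(2\pi\nu)f-\pi i\cos(\pi\nu)g$. This gives both formulas; integral $\nu$ follows by continuity.
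\end{proof}

\textit{Remark.} The last expression in the lemma does not depend on $\ell$, so the contributions of different modes cannot cancel. Its only zero with $\lambda>0$ is $\lambda=\frac3{16}$.

\section{On spectral curves}\label{D}
\subsection{Continuation along an algebraic arc}
Fix an algebraic arc. A point $b\in C$ is \emph{singular} if the finite set
\[J_b=\{(j,n);\ \alpha_j\mbox{ moves and }n+\alpha_j(b)=0\}\]
is nonempty. A singular point is \emph{simple} if it is not a critical point of any moving exponent. The singular points form a closed discrete set, and all but finitely many are simple. A moving exponent omits only finitely many values, so it takes all but finitely many integer values at simple points.

Let $B\subset C$ be a closed discrete set containing the singular points, and let $\Omega$ be the universal cover of $C\smallsetminus B$. Shrink $I$ so that it avoids $B$, and identify it with one of its lifts to $\Omega$. If $n+\alpha_j$ is not identically zero, then $\log|n+\alpha_j|$ extends from $I$ to a holomorphic function $\ell_m$ on $\Omega$.

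For $(t,\nu)\in\Omega\times\C$ let $E(t,\nu)$ be the space of $u\in\NN(\theta(t),\nu)$ with
\[c_m(u)\in\C\,w(\ell_m(t),\nu)\ \mbox{ if }n+\alpha_j\not\equiv0,\qquad c_m(u)=0\ \mbox{ otherwise}.\]
For a finite set $J$ of modes, let $E_J(t,\nu)$ be the subspace on which $c_m=0$ for all $m\in J$. Over $I$ we have $E=S(\chi_{\theta(t)},\lambda)$ by Lemma~\ref{physical}.

On a compact connected subset of $\Omega$ meeting $I$, the functions $\ell_m$ with large $|n|$ are the principal logarithms in the definition of $\NN_{n_0}$. By Lemma~\ref{finite}, $E_J$ is therefore locally the kernel of a holomorphic matrix. Thus all the sets $\{\dim E_J\ge d\}$ are closed analytic subsets of $\Omega\times\C$.

For a simple point $b$, take a loop that runs from $I$ to a point near $b$, circles $b$ once counterclockwise and returns the same way. It leads to another lift $I_b$ of $I$. On this lift
\begin{equation}\label{sheet}
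\ell_m=\log|n+\alpha_j|+\begin{cases}2\pi i&\mbox{if }m\in J_b,\\0&\mbox{otherwise.}\end{cases}
\end{equation}

\begin{defn}
A \emph{spectral curve} is an irreducible closed analytic curve $\Sigma\subset\Omega\times\C$ on which $E\ne0$, the coordinate $t$ is not constant, and $\lambda$ is not identically $\frac3{16}$.
\end{defn}

\begin{lem}\label{exist}
Let $Z\subset\{E\neq0\}$ be a closed analytic set that has a point with $\lambda\ne\frac3{16}$ over every $t\in I$. Then $Z$ contains a spectral curve.
\end{lem}

\begin{proof}
Since $\lambda$ is real on $Z$ over $I$, we have $Z\ne\Omega\times\C$. So $Z$ has countably many irreducible components, each of dimension at most one. One of them contains the given points for uncountably many $t$.
\end{proof}

Under continuation $\nu$ may escape to infinity. The following form of the classical Iversen property shows that every sheet can nevertheless be reached.

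\begin{lem}\label{iversen}
The projection of a spectral curve $\Sigma$ contains a subarc of every arc in $\Omega$.
\end{lem}

\begin{proof}
The projection is an open set. Let $F$ be its complement. Given $t_1\in\Omega$, choose $\nu_0$ with $(t_1,\nu_0)\notin\Sigma$. On a small disc $D$ around $t_1$ the function
\[\varphi(t)=\sup\{-\log|\nu-\nu_0|;\ (t,\nu)\in\Sigma\}\]
is bounded above, and it equals $-\infty$ exactly on $F\cap D$. It is upper semicontinuous because $\Sigma$ is closed.

If $\varphi(t)$ is finite, the supremum is attained. A branch of $\Sigma$ at that point has the form $(t+\zeta^k,\nu(\zeta))$. The harmonic function $-\log|\nu(\zeta)-\nu_0|$ is at most $\varphi(t+\zeta^k)$, with equality at $\zeta=0$. This gives the sub-mean inequality at $t$.

Hence $\varphi$ is identically $-\infty$ on $D$, or else $F\cap D$ is polar. It follows that the interior of $F$ is closed. It is empty, since $\Omega$ is connected. So $F$ is locally polar and contains no arc \cite[Chapter 3]{Ra}.
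\end{proof}

\subsection{The monodromy argument}
Let $\Sigma$ be a spectral curve, and let $d_J$ be the minimum of $\dim E_J$ on $\Sigma$. If $\lambda$ is constant on $\Sigma$, it is positive, because $\Sigma$ has points over $I$. So $\cos(\pi\nu)\cos(2\pi\nu)$ does not vanish identically on $\Sigma$.

We call a point of $\Sigma$ \emph{generic} if this factor is nonzero there and $\dim E_J=d_J$ for every finite $J$. All but countably many points are generic. By Lemma~\ref{iversen} there are generic points over uncountably many points of each lift of $I$.

\begin{defn}
A simple point $b$ is \emph{silent} for $\Sigma$ if $d_{J_b}=d_\emptyset$.
\end{defn}

At a generic point over $I$, every cusp form in $E$ thus has $a_{j,n}=0$ whenever $(j,n)\in J_b$ for a silent point $b$.

\begin{prop}\label{key}
Let $b$ be simple. If $\lambda$ is real at some generic point of $\Sigma$ over $I_b$, then $b$ is silent.
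\end{prop}

\begin{proof}
Let $u\in E$ at this point, and write $c_m(u)=a_mw(\ell_m,\nu)$. The character is unitary over $I_b$. Lemma~\ref{flux} and (\ref{sheet}) give
\[\cos(\pi\nu)\cos(2\pi\nu)\sum_{m\in J_b}|a_m|^2=0.\]
Hence $E_{J_b}=E$ at a generic point.
\end{proof}

We use three different reasons for $\lambda$ to be real. The first shows that eigenvalues are transcendental functions of the character.

\begin{theorem}\label{trans}
Let $\lambda(t)$ be a regular function on $C$, possibly constant, such that $S(\chi_{\theta(t)},\lambda(t))\ne0$ and $\lambda(t)\ne\frac3{16}$ for all $t\in I$. Then no exponent moves.
\end{theorem}

\begin{proof}
By Lemma~\ref{exist} there is a spectral curve on which $\frac14-\nu^2=\lambda(t)$. The function $\lambda(t)$ is real on $I$ and single-valued on $C$, so it is real on every $I_b$. By Proposition~\ref{key} all simple points are silent.

Take a nonzero cusp form in $E$ at a generic point over $I$. If $\alpha_j$ moved, only finitely many of its coefficients $a_{j,n}$ would be nonzero. This contradicts Lemma~\ref{support}.
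\end{proof}

For the other two reasons we allow a second regular map $\theta'$ on $C$ that is real on $I$. We then include its singular points in $B$.

\begin{cor}\label{pair}
Let $\Sigma$ be a spectral curve for $\theta$, and let $b$ be simple but not silent.
\begin{description}
\item[(a)] If $\dim E\ge2$ on $\Sigma$, then $J_b$ has at least two elements.
\item[(b)] If $\Sigma$ is also a spectral curve for $\theta'$, then $b$ is singular for $\theta'$.
\end{description}
\end{cor}

\begin{proof}
Consider a generic point over $I_b$. By Proposition~\ref{key}, $\lambda$ is not real there.

(a) If $J_b$ has one element, then $E_{J_b}$ has codimension at most one in $E$ and is nonzero. By (\ref{sheet}) its elements satisfy the conditions of Lemma~\ref{physical}. They are cusp forms, so $\lambda$ is real.

(b) If $b$ is not singular for $\theta'$, the loop does not change the boundary conditions for $\theta'$. Then $S(\chi_{\theta'(t)},\lambda)\ne0$, and again $\lambda$ is real.
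\end{proof}

\section{Main results}\label{E}
In \S\ref{E1} we prepare the counting argument. In \S\ref{E2} we treat general abelian covers and in \S\ref{E3} the Fermat groups.

\subsection{Counting characters}\label{E1}
``Definable'' refers to the o-minimal structure $\R_{\rm an,exp}$, generated by the exponential function and the restrictions of analytic functions to compact boxes \cite{DM}. We use the theorem of Pila and Wilkie in the following form.

\begin{theorem}[{\cite{PW}, \cite[Theorem 3.6]{Pi}}]\label{count}
Let $(Z_y)$ be a definable family of subsets of $[0,1]^n$ and let $\eps>0$. There is a $c$ such that, for all $y$ and $N$, the set $Z_y\cap\frac1N\Z^n$ is covered by at most $cN^\eps$ connected semialgebraic subsets of $Z_y$. These subsets may be single points.
\end{theorem}

\textit{Remark.} The cited statement gives a covering by blocks. Finitely many points of a block can be joined by semialgebraic paths inside it, which gives this formulation.

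\smallskip
For $d=1,2$ put
\[Z_d=\big\{(\theta,\lambda)\in[0,1]^r\times(0,\Lambda];\ \lambda\ne\tfrac3{16},\ \dim S(\chi_\theta,\lambda)\ge d\big\}.\]
Infinitely many eigenvalue branches can accumulate as an exponent approaches an integer. We therefore cut $Z_d$ into definable pieces.

\begin{lem}\label{definable}
The dimensions of the spaces $S(\chi_\theta,\lambda)$ with $\lambda\le\Lambda$ are bounded. There is a definable family $(Z_{d,k})_{k\in\R^q}$ with $Z_{d,k}\subset Z_d$ for $k\in\Z^q$, such that every point of $Z_d$ with $N\theta\in\Z^r$ lies in some $Z_{d,k}$ with $k\in\Z^q$ and $|k|=\mathrm O(\log2N)$.
\end{lem}

\begin{proof}
Cover the compact set of $(\theta,\nu)$ with $\theta\in[0,1]^r$ and $\nu\in[0,\frac12]\cup i[0,\sqrt\Lambda]$ by finitely many closed polydiscs on neighborhoods of which Lemma~\ref{finite} holds. On each of them $S(\chi_\theta,\lambda)$ is the subspace of $\ker M$ given by the conditions of Lemma~\ref{physical} for the finitely many modes with $|n|\le n_0$. This bounds the dimension.

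For such a mode let $\xi=|n+\alpha_j|$. If $\xi=0$, the condition is $c_m=0$. Otherwise it is $\det(c_m,w(\ell,\nu))=0$ with $\ell=\log\xi$. The power series of $I_{\pm\nu}$ give
\[w(\ell,\nu)=\cosh(\nu\ell)\,G_1(\xi^2,\nu)+\frac{\sinh(\nu\ell)}\nu\,G_2(\xi^2,\nu),\]
with $G_1,G_2$ holomorphic for all $\xi$ and $|\mathrm{Re}\,\nu|<1$. For real $\nu$ this is definable.

For $\nu=i\tau$ with $\tau>0$, impose the inequalities $0\le\tau\ell-2\pi k_m\le2\pi$, and evaluate the cosine and sine at $\tau\ell-2\pi k_m$. This gives a definable family with real parameters $k_m$, whose conditions are the original ones when the $k_m$ are integers. If $N\theta\in\Z^r$ and $\xi\ne0$, then $\frac1N\le\xi=\mathrm O(1)$. So only $k_m=\mathrm O(\log2N)$ is needed.
\end{proof}

\subsection{Multiplicities for abelian covers}\label{E2}
\begin{proof}[Proof of Theorem~\ref{main1}]
Apply Theorem~\ref{count}, with $\eps/2$, to the sets $\{\theta;\,(\theta,\lambda)\in Z_{1,k}\}$, regarding both $k$ and $\lambda$ as parameters. By Lemma~\ref{definable}, the characters in (a) lie in $\mathrm O(N^{\eps/2}(\log2N)^q)$ connected semialgebraic sets on which $S(\chi_\theta,\lambda)\ne0$.

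The exponents are constant on each of these sets. Otherwise the set would contain a semialgebraic path, and hence an algebraic arc, on which an exponent moves. This is excluded by Theorem~\ref{trans}, and (a) follows.

The space $S(\Gamma',\lambda)$ is the direct sum of the $S(\chi,\lambda)$ over the characters of $\Gamma/\Gamma'$. At most $\iota$ of these characters have prescribed values on the $\gamma_j$. The summands have bounded dimension by Lemma~\ref{definable}. This gives (b).
\end{proof}

\subsection{Simplicity for the Fermat groups}\label{E3}
From now on $\Gamma=\Gamma(2)$. For functions on $C$ we write $\beta\equiv\beta'$ if their difference is an integer constant.

Suppose that $\chi_{\theta(t_0)}$ is regular, that $\alpha_j$ moves and that $\Sigma$ is a spectral curve. Apply Lemma~\ref{support2} at a generic point over $I$ that avoids the countable exceptional set. We obtain that
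\begin{equation}\label{dense}
\{\alpha_j(b);\ b\mbox{ simple and not silent}\}\cap\Z\quad\mbox{is dense.}
\end{equation}

\begin{prop}\label{simple}
Consider a non-constant algebraic arc with $\chi_{\theta(t_0)}$ regular. It is impossible that $\chi_{\theta(t)}$ has a multiple cuspidal eigenvalue different from $\frac3{16}$ for every $t\in I$.
\end{prop}

\begin{proof}
Otherwise Lemma~\ref{exist} gives a spectral curve with $\dim E\ge2$. By Corollary~\ref{pair}(a), two exponents are integers at every simple point that is not silent. Hence all three are. Such points exist by (\ref{dense}), so a constant exponent would be an integer, contrary to regularity. Thus all exponents move.

By (\ref{dense}) and Lemma~\ref{hilbert} with $k=1$, each exponent is a polynomial in each other one, and these polynomials map $\Z$ into $\Z$. They are inverse to each other in pairs. So $\alpha_2\equiv\pm\alpha_1$ and $\alpha_3\equiv\pm\alpha_1$. This contradicts $\alpha_1+\alpha_2+\alpha_3=0$.
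\end{proof}

\begin{prop}\label{coincide}
Let $(\theta,\theta')$ be a non-constant algebraic arc. Suppose that at some $t_0\in C$ both characters are regular and of finite order prime to $6$. If $\chi_{\theta(t)}$ and $\chi_{\theta'(t)}$ share a cuspidal eigenvalue different from $\frac3{16}$ for every $t\in I$, then the two characters at $t_0$ are equivalent.
\end{prop}

\begin{proof}
Lemma~\ref{exist} gives a common spectral curve. Call a moving exponent $\alpha_i'$ a \emph{partner} of a moving exponent $\alpha_j$ if $\alpha_i'=P(\alpha_j)$ with $P\in\Q[x]$. From (\ref{dense}), Corollary~\ref{pair}(b) and Lemma~\ref{hilbert} we get:
\begin{quote}
$(\ast)$\quad For each moving $\alpha_j$ and each $n\in\Z$ there is a partner $\alpha_i'=P(\alpha_j)$ with $P(n)\in\Z$.
\end{quote}
The same holds with $\theta$ and $\theta'$ interchanged. In particular neither map is constant. We show that, after renumbering the exponents on both sides,
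\begin{equation}\label{signs}
\alpha_1'\equiv\pm\alpha_1,\qquad\alpha_2'\equiv\pm\alpha_2,
\end{equation}
and that the two signs agree. This proves the proposition.

\smallskip
\emph{Case 1: $\alpha_1,\alpha_2$ are linearly independent over $\Q$ modulo constants.}
All three exponents move, and no two are related by an affine map over $\Q$. Order them by putting $\alpha_j\preceq\alpha_k$ if $\alpha_k\in\Q[\alpha_j]$. At least two are maximal. Otherwise one of them would be a polynomial of degree at least $2$ in each of the other two. At one of its poles on the completion of $C$ it would have larger order than their sum, which is impossible.

Let $\alpha_1$ and $\alpha_2$ be maximal. A partner of $\alpha_1$ has a partner itself, and this can only be $\alpha_1$. So every partner of $\alpha_1$ is an affine function of $\alpha_1$, and likewise for $\alpha_2$. It follows that $\theta'$ also satisfies the assumption of this case. The partners are therefore unique; we call them $\alpha_1'$ and $\alpha_2'$. By $(\ast)$, the two affine maps and their inverses preserve $\Z$. This gives (\ref{signs}).

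Suppose that the signs differ. Then $\alpha_3'\equiv\pm(\alpha_1-\alpha_2)$. Any partner of $\alpha_3=-\alpha_1-\alpha_2$ now gives $\alpha_1,\alpha_2\in\Q[\alpha_3]$, so $\alpha_3'\in\Q[\alpha_3]$. In the same way $\alpha_3\in\Q[\alpha_3']$. Thus $\alpha_1+\alpha_2$ and $\alpha_1-\alpha_2$ are affinely related over $\Q$, a contradiction.

\smallskip
\emph{Case 2: neither $\theta$ nor $\theta'$ is as in Case 1.}
Both maps then lie on lines of rational slope through rational points. By $(\ast)$, linear parameters on the two lines are polynomials over $\Q$ in each other. Hence there is one function $\tau$ with $\tau(t_0)=0$ such that
\[\alpha_j=p_j\tau+q_j,\qquad\alpha_j'=p_j'\tau+q_j'.\]
Here $p_j,p_j'\in\Z$, and $q_j,q_j'$ are rational with denominators prime to $6$. For $p_j\ne0$ put
\[B_j=\{x\in\Q/\Z;\ p_jx+q_j=0\mbox{ in }\Q/\Z\}.\]
This is a coset of the cyclic subgroup of order $|p_j|$. Define $B_j'$ in the same way. Statement $(\ast)$ says that $B_j\subset\bigcup_iB_i'$, and conversely.

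We claim that $B_j$ lies in a single $B_i'$. Split $\Q/\Z$ into its $\{2,3\}$-primary part and the complementary part. Each of our cosets is the product of a subgroup of the first part and a coset in the second. Consider the elements of $B_j$ whose first coordinate generates the first factor of $B_j$. The $B_i'$ that meet these elements contain that first factor, and their second factors cover the second factor of $B_j$. A proper subcoset of the latter has index at least $5$, so three proper subcosets cannot cover it. This proves the claim.

Consequently the families $\{B_j\}$ and $\{B_i'\}$ have the same maximal members under inclusion. There are at least two of these. Indeed, suppose that $B_3$ contains all the $B_j$. At least two exponents move, so we may assume $p_1\ne0$. On $B_1\subset B_3$ all three exponents vanish modulo $\Z$. Regularity then gives $p_2\ne0$, so $B_1\subset B_2$. Symmetrically $B_2\subset B_1$. Since $p_3\ne0$, we get $p_1=p_2$ and $q_1\equiv q_2$, contrary to regularity.

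After renumbering we thus have $B_1=B_1'$ and $B_2=B_2'$, which gives (\ref{signs}). If the signs differed, one of $|p_3|$ and $|p_3'|$ would equal $|p_1|+|p_2|$ and exceed the other five absolute slopes. Its coset could not lie in any coset of the other family. Hence the signs agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Apply Theorem~\ref{count} to the definable families
\begin{gather*}
\{\theta;\ (\theta,\lambda)\in Z_{2,k}\mbox{ for some }\lambda\},\\
\{(\theta,\theta');\ (\theta,\lambda)\in Z_{1,k},\ (\theta',\lambda)\in Z_{1,k'}\mbox{ for some }\lambda\}.
\end{gather*}
By Lemma~\ref{definable} we need only $\mathrm O((\log2N)^{2q})$ integer parameters. By the remark on algebraic arcs and Propositions~\ref{simple} and~\ref{coincide}, a point counted in (a) or (b) lies in no connected semialgebraic subset of its fibre except the point itself. This proves (a) and (b).

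For (c), first note that the cuspidal spectrum of a fixed character is discrete. So the fibres of $Z_{1,k}$ over $\theta$ are finite, and by o-minimality their size is bounded. Each character with $\chi^N=1$ therefore has $\mathrm O((\log2N)^q)$ eigenvalues in our range.

Remove all eigenvalues of the characters that are not regular or that occur in (a) or (b). This removes $\mathrm O(N^{1+\eps})$ eigenspaces, each of dimension $\mathrm O(N^\eps)$ by Theorem~\ref{main1}. Every remaining eigenspace is a sum of lines belonging to the distinct characters in one orbit. An invariant subspace is a sum of some of these lines, and $\mathrm{PGL}_2(\Z)$ permutes them transitively. So the eigenspace is irreducible. Replacing $\eps$ by $\eps/2$ gives the upper bound.

Finally, choose $\delta>0$ and $\lambda_0=\frac14+\tau^2$ with $[\lambda_0-\delta,\lambda_0+\delta]\subset[\frac14,\Lambda]$. A slowly varying cutoff of $y^{1/2+i\tau}$ gives a function $f$, compactly supported in the first cusp, with $\|(\Delta-\lambda_0)f\|<\delta\|f\|$. The same inequality holds for $e(\alpha_1x)f$ when $|\alpha_1|$ is small. If no exponent is an integer, the spectrum of $\chi$ is discrete and cuspidal, and so it meets this interval. For large $N$ this applies to $\gg N^2$ characters.
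\end{proof}

\end{document}
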